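\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}

\begin{document}

\subjclass[2020]{54B10, 54D30, 46B26, 46B50}
\keywords{Spaces of finite sets, countable product, regular averaging operator}
\title[Classifying products of spaces of finite sets]{A short classification of countable products of spaces of finite sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Avil\'es's classification theorems for countable products of the compact spaces $\sigma_n(\Gamma)$ and for their spaces of continuous functions. We also settle the case that he left open: for uncountable $\Gamma$, two such products are homeomorphic exactly when, for each $n\geq1$, they have the same number of factors of index at least $n$.
\end{abstract}

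\maketitle

Let $\Gamma$ be an infinite set. Its subsets with at most $n$ elements form a compact subspace $\sigma_n(\Gamma)$ of $\{0,1\}^\Gamma$. Every finite or countable product of such spaces can be written as
$$\sigma_\tau(\Gamma)=\prod_{n=1}^\infty\sigma_n(\Gamma)^{\tau_n},\qquad 0\leq\tau_n\leq\omega.$$
Following Avil\'es \cite{Av}, put $j(\tau)=\sup\{n:\tau_n>0\}$ and $i(\tau)=\sup\{n:\tau_n=\omega\}$, with $\sup\emptyset=0$. We shall work with the tail sums
$$t_n(\tau)=\sum_{m\geq n}\tau_m\in\{0,1,\ldots,\omega\}.$$

\begin{thm}\label{top}
For uncountable $\Gamma$, the spaces $\sigma_\tau(\Gamma)$ and $\sigma_{\tau'}(\Gamma)$ are homeomorphic if and only if $t_n(\tau)=t_n(\tau')$ for all $n\geq1$. In other words:
\begin{enumerate}
\item when $j(\tau)<\omega$, they are homeomorphic exactly if $i(\tau')=i(\tau)$ and $\tau'_n=\tau_n$ for every $n>i(\tau)$;
\item when $j(\tau)=\omega$, they are homeomorphic exactly if $j(\tau')=\omega$.
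\end{enumerate}
\end{thm}

The two formulations agree. Indeed, $j(\tau)=\omega$ means that all tail sums are infinite. If $j(\tau)<\omega$, then $t_n(\tau)$ is infinite precisely for $n\leq i(\tau)$, and $\tau_n=t_n(\tau)-t_{n+1}(\tau)$ for larger $n$.

Theorem 1 of \cite{Av} consists of part (1) and the case $i(\tau)=i(\tau')=\omega$ of part (2). The rest of (2) answers Problem 1 of that paper, for which we know of no earlier solution. For instance, $\prod_{n\geq1}\sigma_n(\Gamma)$ and $\prod_{n\geq2}\sigma_n(\Gamma)$ are homeomorphic.

In \cite{Av} the products are distinguished by a non-embedding lemma, proved through a reduction to finite products and several $\Delta$-system refinements, and then by a downward induction over clopen subsets. We look instead at embeddings with a prescribed base point. A single counting argument tells when they exist (Lemma~\ref{rank}), and the tail sums can be read off from the answer. The homeomorphisms needed for (1) come from the distributive law, and those for (2) from an explicit shift of coordinates.

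The spaces of continuous functions do not distinguish the infinite products at all.

\begin{thm}[Avil\'es]\label{banach}
If $\Gamma$ is infinite and $k_0,k_1,\ldots$ are positive integers, then $C(\prod_{s<\omega}\sigma_{k_s}(\Gamma))$ is isomorphic to $C(\sigma_1(\Gamma)^\omega)$.
\end{thm}

Here we keep the strategy of \cite{Av}, which goes back to Miljutin and Pe\l czy\'nski \cite{Pe} and rests on the following notion.

\begin{defn}
A positive linear operator $T:C(L)\To C(K)$ is a \emph{regular averaging operator} for a continuous surjection $p:L\To K$ of compact spaces if $T(g\circ p)=g$ for each $g\in C(K)$.
\end{defn}

We use the same operator as Avil\'es. Computing it on monomials replaces both his continuity estimate and the appeal to a theorem on products of averaging operators. It also leads to the remaining result stated in the introduction of \cite{Av}. Recall that the uniform Eberlein compacta are, up to homeomorphism, the closed subsets of the spaces $\{x\in[-1,1]^\Lambda:\sum_\lambda|x_\lambda|\leq1\}$.

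\begin{thm}[Avil\'es]\label{eberlein}
Every uniform Eberlein compact space of weight $\kappa$ is the image of a closed subset of $\sigma_1(\kappa)^\omega$ under a continuous map having a regular averaging operator.
\end{thm}

The original proof uses a theorem of Argyros and Arvanitakis \cite{AA} about a particular map of the Cantor set onto $[0,1]$. We avoid it by a product measure construction of the kind familiar from Miljutin's lemma and Ditor's extension of it \cite{Di}. The two sections below are independent, and neither assumes any result of the papers cited.

\section*{Notations}

We abbreviate $\sigma_n(\Gamma)$ to $\sigma_n$, so $\sigma_0$ is a single point. Homeomorphism is denoted by $\approx$ and isomorphism of Banach spaces by $\sim$. The symbol $\oplus$ stands for the topological sum or the direct sum, as appropriate.

Fix $\gamma\in\Gamma$. Sorting the points of $\sigma_n$ by whether they contain $\gamma$ gives $\sigma_n\approx\sigma_{n-1}\oplus\sigma_n$, a splitting that also underlies the decompositions in \cite{Av}. The relation $B\approx A\oplus B$ between spaces $A$ and $B$ is transitive, so
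\begin{equation}\tag{$*$}
\sigma_n\approx\sigma_m\oplus\sigma_n\qquad(0\leq m<n).
\end{equation}

\section{Banach space classification}

By a \emph{kernel} for a continuous map $p:L\To K$ of compact spaces we mean a family $(\mu_y)_{y\in K}$ of Radon probabilities on $L$ such that $\mu_y(p^{-1}(y))=1$ and such that $Tf(y)=\int f\,d\mu_y$ is continuous in $y$ for each $f\in C(L)$. Since $|Tf(y)|\leq\|f\|$, it suffices to check continuity for $f$ in a set with dense linear span. If a kernel exists, then $p$ is onto, $T$ is a regular averaging operator, and $f\mapsto(Tf)\circ p$ projects $C(L)$ onto an isometric copy of $C(K)$.

\begin{lem}\label{union}
The map $p:\prod_{s<\omega}\sigma_1^{k_s}\To\prod_{s<\omega}\sigma_{k_s}$ defined by $p(x)_s=x_{s,1}\cup\cdots\cup x_{s,k_s}$ has a kernel.
\end{lem}

Proof: Given $y$, put the elements of $y_s$ into the $k_s$ available coordinates by a uniformly random injection, and leave the unused coordinates empty. Do this independently for all $s$. The resulting law $\mu_y$ is a product of finitely supported measures and is concentrated on $p^{-1}(y)$.

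Take sets $I_s\subset\{1,\ldots,k_s\}$, all but finitely many of them empty, and elements $\gamma_{s,i}\in\Gamma$ for $i\in I_s$. Let $f$ be the indicator of
$$\{x:x_{s,i}=\{\gamma_{s,i}\}\text{ for all }s<\omega,\ i\in I_s\}.$$
These functions span a unital algebra that separates points, and which is therefore dense. If for some $s$ the list $(\gamma_{s,i})_{i\in I_s}$ has a repetition, then $Tf=0$. Otherwise $Tf$ equals $\prod_s(k_s-|I_s|)!/k_s!$ on the clopen set where $\gamma_{s,i}\in y_s$ for all $s$ and $i\in I_s$, and vanishes elsewhere. In both cases $Tf$ is continuous.\qed

\medskip

Proof of Theorem~\ref{banach}: Let $E=C(\sigma_1^\omega)$ and $F=C(\prod_s\sigma_{k_s})$. By Lemma~\ref{union}, $F$ is isomorphic to a complemented subspace of $E$. By $(*)$, each $\sigma_{k_s}$ contains a clopen copy of $\sigma_1$ and so retracts onto it. The product of these retractions shows that $E$ is likewise complemented in $F$, say $F\sim E\oplus B$.

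We finish with a form of Pe\l czy\'nski's decomposition argument. Note that $E\sim C(\sigma_1,E)$, and that $(*)$ gives $C(\sigma_1,Z)\sim Z\oplus C(\sigma_1,Z)$ for any Banach space $Z$. Thus $E\sim Z\oplus A$ implies
$$E\sim C(\sigma_1,Z)\oplus C(\sigma_1,A)\sim Z\oplus E.$$
Using this for $Z=E$ and for $Z=F$, we obtain
$$F\sim E\oplus B\sim E\oplus E\oplus B\sim E\oplus F\sim E.\qed$$

Proof of Theorem~\ref{eberlein}: Call the space $K$; we may assume that it is infinite. Split each coordinate into its positive and negative parts, and keep $\kappa$ coordinates that separate points. This represents $K$ in $[0,1]^\Gamma$, with $|\Gamma|=\kappa$ and $\sum_\gamma x_\gamma\leq1$ on $K$. Let $Q$ be the set of rational pairs $q=(a,b)$ with $0<a<b<1$. Let $M$ be the closed set of all $(x,z)\in K\times\{0,1\}^{Q\times\Gamma}$ such that, for all $q=(a,b)$ and $\gamma$,
$$x_\gamma<a\ \Rightarrow\ z_{q,\gamma}=0,\qquad x_\gamma>b\ \Rightarrow\ z_{q,\gamma}=1.$$
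Then $z$ determines $x$, so $(x,z)\mapsto z$ embeds $M$ in $\prod_{(a,b)\in Q}\sigma_{\lfloor1/a\rfloor}$.

Choose continuous functions $g_q:[0,1]\To[0,1]$ equal to $0$ on $[0,a]$ and to $1$ on $[b,1]$. Given $x\in K$, let the $z_{q,\gamma}$ be independent and equal to $1$ with probability $g_q(x_\gamma)$. This defines a probability on the fiber of $M$ over $x$. A finite product of distinct coordinates $z_{q,\gamma}$ has integral $\prod g_q(x_\gamma)$, which is continuous in $x$, and such products span a dense subspace of $C(M)$. Hence the projection $M\To K$ has a kernel.

Now take $p$ from Lemma~\ref{union} and put $L=p^{-1}(M)\subset\sigma_1^\omega$. By Tietze's theorem, the measures $\mu_y$ with $y\in M$ form a kernel for $p:L\To M$. The composition of the two operators is a regular averaging operator for $L\To M\To K$.\qed

\section{Topological classification}

We first construct the homeomorphisms, with one lemma for each part of Theorem~\ref{top}.

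\begin{lem}\label{bounded}
If $1\leq m<n$ and $1\leq e\leq\omega$, then $\sigma_m^e\times\sigma_n^\omega\approx\sigma_n^\omega$.
\end{lem}

Proof: Put $X=\sigma_n^\omega$. Since $\sigma_0\times X\approx X\approx\sigma_n\times X$, the distributive law and $(*)$ give
$$\sigma_m\times X\approx(\sigma_m\oplus\sigma_0)\times X\approx(\sigma_m\oplus\sigma_n)\times X\approx\sigma_n\times X\approx X.$$
Now take $e$-th powers and use $X^e\approx X$.\qed

\begin{lem}\label{shift}
If $1\leq a_0<a_1<\cdots$, then $\prod_{s\geq0}\sigma_{a_s}\approx\prod_{s\geq1}\sigma_{a_s}$.
\end{lem}

Proof: Write $K_s=\sigma_{a_s}$. By $(*)$, $K_s$ has an isolated point $p_s$ with $K_s\setminus\{p_s\}\approx K_s$. By $(*)$ again, for $s\geq1$ there are a clopen partition $K_s=U_s\cup V_s$ and homeomorphisms
$$u_s:K_{s-1}\setminus\{p_{s-1}\}\To U_s,\qquad v_s:K_s\To V_s.$$
We move the coordinates of $x\in\prod_{s\geq0}K_s$ one place to the right until we meet the first $k$ with $x_k=p_k$:
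$$h(x)=\big(u_1(x_0),\ldots,u_k(x_{k-1}),\,v_{k+1}(x_{k+1}),\,x_{k+2},\,x_{k+3},\ldots\big).$$
If there is no such $k$, let $h(x)=(u_1(x_0),u_2(x_1),\ldots)$.

The points with a given $k$ are mapped bijectively onto $U_1\times\cdots\times U_k\times V_{k+1}\times\prod_{s>k+1}K_s$, and those with no $k$ onto $\prod_{s\geq1}U_s$. These sets partition $\prod_{s\geq1}K_s$, so $h$ is a bijection. The coordinate $h(x)_s$ equals $x_s$ if $k<s-1$, equals $v_s(x_s)$ if $k=s-1$, and equals $u_s(x_{s-1})$ otherwise. The three cases define clopen sets. So $h$ is continuous, and by compactness it is a homeomorphism.\qed

\medskip

From here on $\Gamma$ is uncountable. For a point $x$ of a space $X$ and for $n\geq1$, let $r_n(x)\leq\omega$ be the supremum of all $k<\omega$ such that some embedding $\sigma_n^k\To X$ sends $(\emptyset,\ldots,\emptyset)$ to $x$. Homeomorphisms clearly preserve these numbers.

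The next lemma is a pointed version of \cite[Lemma 12]{Av}, the first case of which is credited there to Marciszewski. We take from that proof the idea of examining the images of singletons. Related uses of the same quantities appear in the fiber orders of Avil\'es and Kalenda \cite[\S7.1]{AK} and in the criterion for surjections between finite products in \cite[Theorem 34]{Av2}. The random choice below is the usual way of finding a free set for a set mapping.

\begin{lem}\label{rank}
Let $X=\prod_{s\in S}\sigma_{a_s}$, with $S$ finite or countable. For all $x\in X$ and $n\geq1$,
$$r_n(x)=\sum_{s\in S}\left\lfloor\frac{a_s-|x_s|}{n}\right\rfloor.$$
\end{lem}

Proof: The sum is at least $k$ if and only if there is a function $c:\{1,\ldots,k\}\To S$ such that
\begin{equation}\tag{$**$}
|x_s|+n\,|c^{-1}(s)|\leq a_s\qquad\text{for all }s\in S.
\end{equation}
Given such a $c$, choose injections $\theta_1,\ldots,\theta_k:\Gamma\To\Gamma\setminus\bigcup_sx_s$ with disjoint ranges. Then $\phi(z)_s=x_s\cup\bigcup_{c(i)=s}\theta_i(z_i)$ defines an embedding $\sigma_n^k\To X$ that sends $(\emptyset,\ldots,\emptyset)$ to $x$.

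Conversely, let $\phi$ be any embedding with this property. View the points of $\sigma_n^k$ as subsets of $E=\{1,\ldots,k\}\times\Gamma$ and those of $X$ as countable subsets of $S\times\Gamma$, so that $\phi(\emptyset)=x$. For $u\in S\times\Gamma$ the set $\{z:u\in\phi(z)\}$ is clopen. By compactness there is a finite set $D(u)\subset E$ such that
\begin{center}
whether $u\in\phi(z)$ depends only on $z\cap D(u)$.
\end{center}
In particular, $\phi(z)\supset x$ whenever $z$ misses the countable set $E_0=\bigcup_{u\in x}D(u)$. As $\phi$ is injective, for each $e\in E\setminus E_0$ we can therefore pick $u_e\in\phi(\{e\})\setminus\phi(\emptyset)$. Necessarily $e\in D(u_e)$.

For each $i\leq k$, the uncountable set $(\{i\}\times\Gamma)\setminus E_0$ has an infinite subset $A_i$ on which both $|D(u_e)|$ and the first coordinate of $u_e$ are constant. Call this coordinate $c(i)\in S$, and let $M$ bound $|D(u_e)|$ on $\bigcup_iA_i$. Shrink each $A_i$ to a set of $N$ elements, where $N>M(nk)^2$. Draw $e_1,\ldots,e_{nk}$ independently and uniformly, $n$ of them from each $A_i$. For $p\neq q$, the probability that $e_q\in D(u_{e_p})$ is at most $M/N$. There are fewer than $(nk)^2$ such pairs, so for some outcome
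$$e_q\in D(u_{e_p})\iff q=p.$$
Then the elements $u_{e_p}$ are distinct. The set $z=\{e_1,\ldots,e_{nk}\}$ is a point of $\sigma_n^k$, and $z\cap D(u_{e_p})=\{e_p\}$ gives $u_{e_p}\in\phi(z)$ for every $p$. Also $\phi(z)\supset x$, because $z$ misses $E_0$. Thus $\phi(z)_s$ contains $x_s$ and $n|c^{-1}(s)|$ further elements, which proves $(**)$.\qed

\medskip

Proof of Theorem~\ref{top}: \emph{Necessity.} Write $\sigma_\tau(\Gamma)$ as $X=\prod_{s\in S}\sigma_{a_s}$, so that $t_n(\tau)=|\{s:a_s\geq n\}|$. By Lemma~\ref{rank}, $r_{n+1}(x)=0$ means that $a_s-|x_s|\leq n$ for all $s$. At such a point,
$$r_n(x)=|\{s:a_s-|x_s|=n\}|\leq t_n(\tau),$$
and equality is attained by taking $|x_s|=\max(a_s-n,0)$ for all $s$. Hence
$$t_n(\tau)=\max\{r_n(x):x\in X,\ r_{n+1}(x)=0\},$$
and the right-hand side is a topological invariant of $X$.

\emph{Sufficiency.} Suppose first that $j(\tau)<\omega$ and that $\tau'$ is as in (1). If $i(\tau)=0$, then $\tau=\tau'$. Otherwise both products contain the factor $\sigma_{i(\tau)}^\omega$. By Lemma~\ref{bounded} we may delete from each of them all factors of index below $i(\tau)$, and then they coincide.

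Suppose now that $j(\tau)=\omega$. Choose a sequence of factors of $\sigma_\tau(\Gamma)$ with strictly increasing indices, and split it into infinite subsequences $P_{m,l}$, where $m,l\geq1$. Omit finitely many terms from each $P_{m,l}$ so that all its indices exceed $m$. By Lemma~\ref{shift}, the product of the factors in $P_{m,l}$ keeps its topological type when multiplied by $\sigma_m$. Applying this to all pairs $(m,l)$ at once and then reordering the factors, we get
$$\sigma_\tau(\Gamma)\approx\sigma_\tau(\Gamma)\times\prod_{m\geq1}\sigma_m^\omega\approx\prod_{m\geq1}\sigma_m^\omega.$$
The last space does not depend on $\tau$.\qed

\begin{thebibliography}{9}

\bibitem{AA} S. A. Argyros and A. D. Arvanitakis, \emph{A characterization of regular averaging operators and its consequences}, Studia Math. \textbf{151} (2002), 207--226.

\bibitem{Av} A. Avil\'es, \emph{Countable products of spaces of finite sets}, Fund. Math. \textbf{186} (2005), 147--159; arXiv:0903.0068.

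\bibitem{Av2} A. Avil\'es, \emph{Compact spaces that do not map onto finite products}, arXiv:1001.4719.

\bibitem{AK} A. Avil\'es and O. F. K. Kalenda, \emph{Fiber orders and compact spaces of uncountable weight}, arXiv:0903.0657.

\bibitem{Di} S. Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem{Pe} A. Pe\l czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. \textbf{58} (1968).

\end{thebibliography}

\end{document}
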